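\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\KK}{\mathbb K}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Nset}{\mathbb N}
\newcommand{\Qset}{\mathbb Q}
\newcommand{\Tset}{\mathbb T}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\UU}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\Sw}{\mathcal S(w)}
\newcommand{\pb}{\mathbf p}
\newcommand{\rb}{\mathbf r}
\newcommand{\g}{\mathfrak g}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\Uwp}{\UU^w_{-,\pb}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{q_i}}
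\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}
\title[Quantum Schubert cells via rank one slices]
{Spectra of multiparameter quantum Schubert cells via rank one slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yakimov's classification of the prime ideals of the multiparameter quantum Schubert cell algebras. It is valid for every base field, every deformation parameter that is not a root of unity, and every 2-cocycle twist. One division lemma for a locally nilpotent skew derivation shows that the ideals defined by Demazure modules are completely prime, that they avoid the relevant quantum minors, and that no other torus invariant primes exist. The same lemma gives the dimensions of the Goodearl--Letzter strata. Normal separation and catenarity follow.
\end{abstract}
\maketitle

\section{Introduction}
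\label{intro}

To each element $w$ of the Weyl group $W$ of a simple Lie algebra $\g$, De Concini, Kac, and Procesi \cite{DKP}, and Lusztig \cite{L} attached a subalgebra $\UU^w_-$ of $\UU_q(\g)$, which quantizes the coordinate ring of a Schubert cell. Twisting its product by a 2-cocycle $\pb$, as in \cite{AST}, produces the multiparameter algebra $\Uwp$. Yakimov \cite[Theorem 3.1]{Y4} determined the spectra of all these algebras when $q$ is not a root of unity. The torus invariant primes are explicit ideals $I_w(y)$, indexed by the elements $y\leq w$ and ordered by the Bruhat order. Every prime ideal is contracted from a localization of one of the factors $\Uwp/I_w(y)$ at normal quantum minors.

This result goes back to the work of Joseph \cite{J} and Gorelik \cite{Go} on the quantum flag algebra $R^+$, which was first applied to $\UU^w_-$ in \cite{Y1}. The proof in \cite{Y4} localizes $R^+$ at Joseph's Ore sets, which are not normal in general. Following Gorelik, it then decomposes the localizations into generalized eigenspaces of conjugation operators and computes the eigenvalues. This gives the primeness of $I_w(y)$. A second induction, which tracks the eigenspaces as $w$ changes, shows that the minors do not lie in $I_w(y)$. The centers are treated with a strong rationality theorem for iterated Ore extensions. The later Kac--Moody versions in \cite{LY,GY} follow the same route. M\'eriaux and Cauchon \cite{MC} parametrized the invariant primes of $\UU^w_-$ differently, by deleting derivations \cite{Ca}. Their ideals were matched with the $I_w(y)$ in \cite{GeY}, with the above classification as an input.

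Here we prove the full theorem, stated as Theorem \ref{tspect}, without those Ore sets, eigenspaces, deleting derivations, or strong rationality. Let $\del$ be the skew derivation of $R^+$ given by a Chevalley generator. Suppose that $\del z=e$ and $\del e=0$. Division by $z$ shows that any homogeneous element, once multiplied by a power of $e$, is congruent modulo $z$ to an element killed by $\del$ (Lemma \ref{lslice}). So an ideal containing $z$, modulo which $e$ is regular, is controlled by the largest $\del$-stable ideal inside it. For the ideals that concern us, passing to this smaller ideal either raises $w$ or lowers $y$ by a simple reflection. Raising $w$ proves primeness and the nonvanishing of the minors at once (Proposition \ref{pexist}). Lowering $y$ proves that the list of invariant primes is complete (Proposition \ref{punique}). Since the base field is arbitrary, the rationality of the centers follows by extending scalars.

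Beyond the elementary representation theory of $\UU_q(\g)$, we quote three facts for this proof. They are the $R$-matrix relation \eqref{commute}, the realization of $\UU^w_-$ through which the ideals $I_w(y)$ are defined (Proposition \ref{pisom}), and the general structure of graded simple rings (Lemma \ref{lgraded}). All three are also used in \cite{Y4}.

Several ingredients are borrowed. Joseph and Gorelik already used skew derivations to move through $W$. Lemma \ref{ltype} is Joseph's argument \cite[9.3.8]{J}, which we need for one highest weight only. The case $y=1$ of Proposition \ref{punique} is also due to him in characteristic $0$, see \cite[10.1.13]{J} and \cite[\S 5.2.3]{Go}. Lemma \ref{lcore} is a $q$-version of \cite[3.3.2]{Di}. Lemma \ref{lslice} is a $q$-version, with denominators cleared, of the classical Dixmier map of a local slice \cite[Ch.~1]{Fr}. Our inductions are algebraic relatives of Deodhar's recursion for Richardson varieties \cite{De}. What we have not found in the literature is the use of this slice to prove Propositions \ref{pexist} and \ref{punique}.

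Section \ref{qalg} fixes the notation, and Section \ref{spectra} contains the whole proof of the classification. The last two sections are applications. In Section \ref{dims} the same two lemmas give the dimension formula \cite[Theorem 4.5]{Y4}, whose original proof relies on \cite{Ca,MC} and whose untwisted case is due to \cite{BCL,Y2}. Section \ref{cat} deduces normal separation and catenarity in the usual way. We do not revisit the polynormal generating sets of \cite[\S 5.1]{Y4}.

\section{Quantum flag algebras and twisted quantum Schubert cells}
\label{qalg}

\subsection{}
\label{2.1}
Let $\KK$ be any field and let $q\in\KK^*$ not be a root of unity. We use the conventions of \cite{Ja,Y4}. Thus $\UU_q(\g)$ has generators $X_i^\pm$, $K_i^{\pm1}$, the $K_i$ are group-like, and
\[
\Delta(X_i^+)=X_i^+\otimes1+K_i\otimes X_i^+,\qquad
\Delta(X_i^-)=X_i^-\otimes K_i^{-1}+1\otimes X_i^-.
\]
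Write $\UU_\pm$ for the subalgebra generated by all $X_i^\pm$, and $\UU_i$ for the one generated by $X_i^+,X_i^-,K_i^{\pm1}$. The root lattice, weight lattice, and set of dominant weights are $\QQ$, $\PP$, and $\PP^+$. The simple roots are $\al_i$, the fundamental weights are $\omega_i$, and $\rho=\sum_i\omega_i$. The invariant form satisfies $\langle\al,\al\rangle=2$ for short roots, and $q_i=q^{\langle\al_i,\al_i\rangle/2}$. We write $\nu\geq\nu'$ if $\nu-\nu'\in\sum_i\Nset\al_i$. The group $W$ has simple reflections $s_i$, length function $\ell$, longest element $w_0$, and carries the Bruhat order.

For $\la\in\PP^+$ let $V(\la)$ be the simple type one module with highest weight vector $v_\la$. Put $v_{u\la}=T_uv_\la$ for $u\in W$, where $T_u$ is Lusztig's braid operator. This vector spans $V(\la)_{u\la}$. The weights $u\la$ are the only weights of $V(\la)$ of the same length as $\la$. The following standard fact will be used constantly.

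\medskip
\noindent
(S) \emph{If $s_iu>u$, then $v_{u\la}$ and $v_{s_iu\la}$ are highest and lowest weight vectors of the same simple $\UU_i$-module. Neither $u\la+k\al_i$ nor $s_iu\la-k\al_i$ is a weight of $V(\la)$ for $k>0$.}
\medskip

The Demazure modules are $V_u^\pm(\la)=\UU_\pm v_{u\la}$. The defining relations of $\UU_q(\g)$ give $\KK[X_i^\mp]\UU_\pm v=\UU_\pm\KK[X_i^\mp]v$ for every weight vector $v$. So by (S),
\begin{equation}
\label{dem}
V^+_{s_iu}(\la)=\KK[X_i^-]V_u^+(\la),\qquad
V^-_u(\la)=\KK[X_i^+]V^-_{s_iu}(\la)\qquad\text{if } s_iu>u.
\end{equation}
In particular these two spaces are $\UU_i$-stable. The next lemma is well known \cite[4.4.3, 4.4.5]{J}. We include a proof that applies to every $\KK$.

\begin{lemma}
\label{lbruhat}
If $y\leq u$, then $v_{y\la}\in V_u^+(\la)$ and $v_{u\la}\in V_y^-(\la)$ for all $\la\in\PP^+$. For $\la=\rho$, either membership implies $y\leq u$.
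\end{lemma}

\begin{proof}
For $V_u^+$ we induct on $\ell(u)$, the case $u=1$ being clear. Let $s_iu<u$ and $y_0=\min(y,s_iy)$. By the lifting property of the Bruhat order, $y\leq u$ if and only if $y_0\leq s_iu$. By \eqref{dem} and (S),
\[
v_{y\la}\in V_u^+(\la)\iff v_{y_0\la}\in V_u^+(\la)\iff v_{y_0\la}\in V^+_{s_iu}(\la).
\]
The case of $V_y^-$ is symmetric, by descending induction from $y=w_0$.
\end{proof}

\subsection{}
\label{2.2}
The quantum flag algebra is $R^+=\bigoplus_{\la\in\PP^+}R(\la)$, where $R(\la)=V(\la)^*$. The product $ab$ of $a\in R(\la)$ and $b\in R(\la')$ is the pullback of $a\otimes b$ along the embedding $V(\la+\la')\to V(\la)\otimes V(\la')$, $v_{\la+\la'}\mapsto v_\la\otimes v_{\la'}$. We grade $R^+$ by $\PP\times\PP$, with components $R(\la,\nu)=(V(\la)_\nu)^*$. In $R^+$ the words \emph{homogeneous} and \emph{graded} always refer to this grading.

Let $e_u^\la\in R(\la,u\la)$ take the value $1$ on $T_uv_\la$. Then $e_u^\la e_u^{\mu}=e_u^{\la+\mu}$. We abbreviate $e_u=e_u^\rho$, and note that each $e_u^\la$ divides a power of $e_u$. The annihilators of the Demazure modules form graded ideals
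\[
Q(u)^\pm=\bigoplus_{\la\in\PP^+}V_u^\pm(\la)^\perp .
\]
The ideal $Q(u)^+$ contains $R(\la,\nu)$ unless $\nu\geq u\la$, and $Q(u)^-$ contains it unless $\nu\leq u\la$.

The algebra $\UU_q(\g)$ acts on $R^+$ on the right by $(a\circ x)(v)=a(xv)$. Put $\del_i^\pm a=a\circ X_i^\pm$. These operators are locally nilpotent and map $R(\la,\nu)$ to $R(\la,\nu\mp\al_i)$. The ideal $Q(u)^\pm$ is $\del_i^\pm$-stable. For $\del=\del_i^\pm$ and homogeneous $a,b$, the coproduct gives the Leibniz rule
\begin{equation}
\label{leibniz}
\del^n(ab)=\sum_{j=0}^n q^{m_j}\qbin{n}{j}(\del^ja)(\del^{n-j}b)
\quad\text{for some } m_j\in\Zset .
\end{equation}
All of its coefficients are nonzero, because $q$ is not a root of unity.

For $a\in R(\la,\nu)$ and $b\in R(\la',\nu')$ the $R$-matrix relation \cite[Theorem I.8.15]{BG} has the form
\begin{equation}
\label{commute}
ab=q^{\langle\la,\la'\rangle-\langle\nu,\nu'\rangle}ba
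+\sum_{\ga>0}\sum_j q^{n_\ga}(b\circ u_{\ga,j})(a\circ u_{-\ga,j}).
\end{equation}
Here $n_\ga\in\Zset$, and $\{u_{\pm\ga,j}\}_j$ are bases of $(\UU_\pm)_{\pm\ga}$ that are dual for the Rosso--Tanisaki form. If an ideal $J$ contains $R(\la,\nu+\ga)$ for all $\ga>0$, or contains $R(\la',\nu'-\ga)$ for all $\ga>0$, it follows that
\begin{equation}
\label{qcomm}
ab\equiv q^{\langle\la,\la'\rangle-\langle\nu,\nu'\rangle}ba \pmod J .
\end{equation}
Call a homogeneous element $e$ \emph{$q$-central modulo $J$} if $eb\in q^\Zset be+J$ for all homogeneous $b$. If moreover $J$ is prime and $e\notin J$, then $e$ is regular modulo $J$. By \eqref{qcomm}, $e_u^\la$ is $q$-central modulo $Q(u)^+$ and modulo $Q(u)^-$.

\subsection{}
\label{2.3}
Let $w=s_{i_1}\cdots s_{i_l}$ be a reduced expression. The algebras $\UU^w_\pm\subseteq\UU_\pm$ are generated by the root vectors $T_{i_1}\cdots T_{i_{j-1}}(X^\pm_{i_j})$, $1\leq j\leq l$. They are graded by $\QQ_{\Sw}=\sum_{i\in\Sw}\Zset\al_i$, where $\Sw=\{i_1,\ldots,i_l\}$. Choose homogeneous dual bases $\{x_j^\pm\}$ of $\UU^w_\pm$, and let $\tau$ be the antiautomorphism of $\UU_q(\g)$ that fixes each $X_i^\pm$ and inverts each $K_i$. Define a linear map
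\[
\phi\colon R^+\to\UU^w_-,\qquad
\phi(a)=\sum_j a\big(\tau(x_j^+)T_wv_\la\big)\,x_j^-\quad\text{for } a\in R(\la).
\]
It sends $R(\la,\nu)$ into degree $w\la-\nu$, and $\phi(e_w^\la)=1$. The elements $e_w^\la$ are normal and regular in $R^+/Q(w)^+$ (regularity is reproved in \S\ref{3.2}), so they can be inverted.

\begin{proposition}[{\cite[Theorem 2.6]{Y3}}]
\label{pisom}
The fractions $a(e_w^\la)^{-1}$, with $\la\in\PP^+$ and $a\in R(\la)$, form a subalgebra of this localization of $R^+/Q(w)^+$. The rule $a(e_w^\la)^{-1}\mapsto\phi(a)$ is an antiisomorphism from that subalgebra onto $\UU^w_-$.
\end{proposition}

So every homogeneous element of $\UU^w_-$ is the image under $\phi$ of a homogeneous element. For $a\in R(\la)$, $c\in R(\mu)$, and $b\in R(\la',\nu')$, the proposition and \eqref{qcomm} give
\begin{gather}
\label{phi1}
\phi(a)=\phi(c)\iff ae_w^\mu-ce_w^\la\in Q(w)^+,\\
\label{phi2}
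\phi(b)\phi(a)=q^{\langle w\la,\,w\la'-\nu'\rangle}\phi(ab).
\end{gather}

\subsection{}
\label{2.4}
Let $\pb\in Z^2(\QQ_{\Sw},\KK^*)$ satisfy $\pb(0,0)=1$. The algebra $\Uwp$ is the space $\UU^w_-$ in which the product of elements of degrees $\ga$ and $\ga'$ is rescaled by $\pb(\ga,\ga')$. The function $\rb(\ga,\ga')=\pb(\ga,\ga')\pb(\ga',\ga)^{-1}$ is a skew symmetric bicharacter \cite{AST}. The torus $\Tset=(\KK^*)^{\Sw}$ acts in degree $\ga$ by the character $t\mapsto\prod_it_i^{\langle\ga,\omega_i\rangle}$. These characters are distinct since $\KK$ is infinite. Hence an ideal is $\Tset$-invariant exactly when it is graded.

In a ring graded by a lattice, primeness and complete primeness of a graded ideal can be tested on homogeneous elements, as one sees by comparing leading terms for a total order on the lattice. Therefore the largest graded ideal inside a prime ideal is prime. Also, $\UU^w_-$ and $\Uwp$ have the same graded ideals, the same graded primes, and the same graded completely prime ideals.

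We will use the following general fact, see \cite[\S 6]{GL} or \cite[II.3.7--II.3.9]{BG}.

\begin{lemma}
\label{lgraded}
Let $B\neq0$ be a ring graded by a lattice of finite rank, with no graded ideals other than $0$ and $B$. Then $Z(B)_0$ is a field. The center $Z(B)$ is a Laurent polynomial ring over this field, of dimension equal to the rank of the group $\{\ga\mid Z(B)_\ga\neq0\}$. Extension and contraction are inverse homeomorphisms between $\Spec Z(B)$ and $\Spec B$.
\end{lemma}

\section{The prime ideals of $\Uwp$}
\label{spectra}

\subsection{}
\label{3.1}
For $y\leq w$ put
\[
I_w(y)=\bigcup_{\la\in\PP^+}\phi\big(Q(y)^-\cap R(\la)\big),\qquad
a^\la_{y,w}=\phi(e_y^\la),\qquad
A_{y,w}=\KK^*\{a^\la_{y,w}\mid\la\in\PP^+\}.
\]
These are the objects of \cite[\S 3.1]{Y4}. The union is directed by \eqref{phi1}. By \eqref{phi2}, $I_w(y)$ is a graded ideal of $\Uwp$ and $A_{y,w}$ is a multiplicative set. By \eqref{qcomm} and \eqref{phi2}, in $\Uwp$ we have
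\begin{equation}
\label{normal}
a^\la_{y,w}\,x\equiv\rb((w-y)\la,\ga)\,q^{-\langle(w+y)\la,\ga\rangle}\,x\,a^\la_{y,w}
\pmod{I_w(y)}
\end{equation}
for all $x$ of degree $\ga$.

\begin{theorem}[{\cite[Theorem 3.1]{Y4}}]
\label{tspect}
Let $\KK$ be any field, $q\in\KK^*$ not a root of unity, $\g$ a simple Lie algebra, $w\in W$, and $\pb$ a normalized 2-cocycle on $\QQ_{\Sw}$.

(a) The map $y\mapsto I_w(y)$ is an isomorphism from the Bruhat interval $\{y\mid y\leq w\}$ onto the poset of $\Tset$-invariant prime ideals of $\Uwp$.

(b) For $y\leq w$, the set $A_{y,w}$ is disjoint from $I_w(y)$, and
$R_{y,w}=(\Uwp/I_w(y))[A_{y,w}^{-1}]$ is a $\Tset$-simple domain.

(c) The space $\Spec\Uwp$ is the disjoint union, over $y\leq w$, of the sets
\[
\Spec_{I_w(y)}\Uwp=\{J\in\Spec\Uwp\mid J\supseteq I_w(y),\ J\cap A_{y,w}=\emptyset\}.
\]

(d) The center $Z(R_{y,w})$ is a Laurent polynomial ring over $\KK$. Sending $J_0$ to the preimage of $J_0R_{y,w}$ in $\Uwp$ defines a homeomorphism
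\[
\iota_y\colon\Spec Z(R_{y,w})\to\Spec_{I_w(y)}\Uwp .
\]
The closures of the strata are
\begin{equation}
\label{closure}
\overline{\Spec_{I_w(y)}\Uwp}=\bigsqcup_{y\leq y'\leq w}\Spec_{I_w(y')}\Uwp .
\end{equation}
\end{theorem}

\begin{remark}
The arXiv text of \cite{Y4} has $y'\leq y$ in \eqref{closure}. This is a misprint, since the stratum of $y=1$ contains the zero ideal and is therefore dense.
\end{remark}

We prove two rank one lemmas in \S\ref{3.2} and use them in \S\ref{3.3} to classify graded primes of $R^+$. The theorem is deduced in \S\ref{3.4}.

\subsection{}
\label{3.2}
For $\del=\del_i^\pm$ and a graded ideal $J$ of $R^+$, let
\[
(J:\del)=\{a\in R^+\mid\del^na\in J\text{ for all }n\geq0\}.
\]
This is the largest $\del$-stable ideal inside $J$. It is graded and contains $J\cap\Ker\del$.

\begin{lemma}
\label{lcore}
If $J$ is prime, or completely prime, then so is $(J:\del)$.
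\end{lemma}

\begin{proof}
Let $a,b\notin(J:\del)$ be homogeneous, and let $m,n$ be minimal with $\del^ma\notin J$ and $\del^nb\notin J$. For homogeneous $x$, \eqref{leibniz} gives
\begin{equation}
\label{lead}
\del^{m+n}(axb)\in q^\Zset\qbin{m+n}{m}(\del^ma)\,x\,(\del^nb)+J .
\end{equation}
If $J$ is prime, then $(\del^ma)x(\del^nb)\notin J$ for some homogeneous $x$, and so $axb\notin(J:\del)$. If $J$ is completely prime, we can take $x=1$.
\end{proof}

Dualizing \eqref{dem} gives
\begin{equation}
\label{Qcore}
Q(s_iu)^+=(Q(u)^+:\del_i^-),\qquad Q(u)^-=(Q(s_iu)^-:\del_i^+)\qquad\text{if }s_iu>u.
\end{equation}
Both $R^+/Q(1)^+$ and $R^+/Q(w_0)^-$ are isomorphic to the polynomial ring $\KK[\PP^+]$. So Lemma \ref{lcore} shows that all the ideals $Q(u)^\pm$ are completely prime.

\begin{lemma}
\label{lslice}
Fix $u\in W$ and an index $i$. Put $\del=\del_i^-$ and $\nu=u\rho-\al_i$ if $s_iu>u$. Put $\del=\del_i^+$ and $\nu=u\rho+\al_i$ if $s_iu<u$. For every homogeneous $a\in R^+$ there are $k\geq0$ and a homogeneous element $\hat a\in\Ker\del$ such that $\hat a-e_u^ka$ lies

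(i) in the ideal generated by $R(\rho,\nu)$, and

(ii) in every $\del$-stable ideal that contains $\del a$.
\end{lemma}

\begin{proof}
By (S) we have $\del e_u=0$. Since $\rho$ is regular, (S) also gives $z\in R(\rho,\nu)$ with $\del z=e_u$. We induct on the least $m\geq0$ with $\del^{m+1}a=0$. If $m=0$, take $\hat a=a$.

If $m>0$, then by \eqref{leibniz} both $\del^m(e_ua)$ and $\del^m(z\,\del a)$ are nonzero scalar multiples of $e_u\del^ma$. So for a suitable $t\in\KK^*$ the homogeneous element
\[
a_1=e_ua-t\,z\,\del a
\]
is killed by $\del^m$. The difference $a_1-e_ua$ lies in the ideals named in (i) and (ii), and a $\del$-stable ideal containing $\del a$ contains $\del a_1$. Hence $\hat a=\hat a_1$ has the required properties.
\end{proof}

\subsection{}
\label{3.3}
For $y\leq w$ define
\[
P(y,w)=\{a\in R^+\mid e_w^ka\in Q(y)^-+Q(w)^+\text{ for some }k\geq0\}.
\]
This is a graded ideal, because $e_w$ is $q$-central modulo $Q(w)^+$. By definition, $e_wa\in P(y,w)$ implies $a\in P(y,w)$. No power $e_w^k$ lies in $Q(y)^-+Q(w)^+$, because $e_w^k$ is nonzero on $v_{w(k\rho)}$, and this vector belongs to $V_y^-(k\rho)\cap V_w^+(k\rho)$ by Lemma \ref{lbruhat}. Thus $e_w\notin P(y,w)$.

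\begin{proposition}
\label{pexist}
For all $y\leq w$, the ideal $P(y,w)$ is completely prime and does not contain $e_y$.
\end{proposition}

\begin{proof}
Fix $y$ and use descending induction on $\ell(w)$. Since $Q(w_0)^+=0$ and $Q(y)^-$ is completely prime, $P(y,w_0)=Q(y)^-$. This settles the case $w=w_0$.

Otherwise choose $i$ with $s_iw>w$. Put
\[
\del=\del_i^-,\quad e=e_w,\quad P=P(y,w),\quad P'=P(y,s_iw),\quad I=Q(y)^-+Q(s_iw)^+ .
\]
By \eqref{Qcore}, $I$ is $\del$-stable and lies in $P\cap P'$. We use Lemma \ref{lslice} with $u=w$, for which the ideal in (i) lies in $Q(w)^+$.

\emph{Step 1: $P'\subseteq P$. In particular, $e\notin P'$.}
Suppose that $a\notin P$ is homogeneous and $e_{s_iw}^ka\in I$. Let $m$ be maximal with $\del^ma\notin P$. By (S) there is an $n$ with $\del^n(e_{s_iw}^k)\in\KK^*e^k$ and $\del^{n+1}(e_{s_iw}^k)=0$. Then \eqref{leibniz} gives
\[
\del^{n+m}(e^k_{s_iw}a)\in\KK^*e^k\del^ma+P .
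\]
The left side lies in $I\subseteq P$. So $\del^ma\in P$, a contradiction.

\emph{Step 2: every homogeneous $a\in P\cap\Ker\del$ lies in $P'$.}
Write $e^ka\equiv b$ modulo $Q(w)^+$, with $b\in Q(y)^-$ homogeneous. By (ii), $\hat b\in Q(y)^-$. By (i), $\hat b\equiv e^jb$ modulo $Q(w)^+$ for some $j$. Therefore, by \eqref{Qcore},
\[
e^{j+k}a-\hat b\in Q(w)^+\cap\Ker\del\subseteq Q(s_iw)^+ .
\]
So $e^{j+k}a\in I\subseteq P'$. As $P'$ is completely prime and $e\notin P'$, we get $a\in P'$.

\emph{Step 3: conclusion.}
Let $a,b\notin P$ be homogeneous. By (i), $\hat a$ and $\hat b$ lie outside $P$, hence outside $P'$. So $\hat a\hat b\notin P'$, and Step 2 gives $\hat a\hat b\notin P$. But $\hat a\hat b\in q^\Zset e^nab+P$ for some $n$. Hence $ab\notin P$, and $P$ is completely prime.

Finally, $\del e_y\in R(\rho,y\rho+\al_i)\subseteq Q(y)^-$. By (ii), $\hat e_y\equiv e^ke_y$ modulo $Q(y)^-$ for some $k$. Since neither $e$ nor $e_y$ lies in $P'$, we have $\hat e_y\notin P'$. Step 2 gives $\hat e_y\notin P$, and so $e_y\notin P$.
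\end{proof}

\begin{lemma}[Joseph]
\label{ltype}
Let $J$ be a graded prime ideal of $R^+$ with $R(\rho)\not\subseteq J$. Then the set $\{\nu\mid R(\rho,\nu)\not\subseteq J\}$ has a greatest element, and it equals $y\rho$ for a unique $y\in W$.
\end{lemma}

\begin{proof}
Let $\nu,\nu'$ be maximal in this finite set. Choose $a\in R(\rho,\nu)$ and $b\in R(\rho,\nu')$ outside $J$. By \eqref{qcomm} both are $q$-central, hence regular, modulo $J$. Moreover $ab\equiv q^nba\equiv q^{2n}ab$, where $n=\langle\rho,\rho\rangle-\langle\nu,\nu'\rangle$. So $n=0$. The case $\nu=\nu'$ shows that every maximal element lies in $W\rho$. The general case then gives $\langle\nu-\nu',\nu-\nu'\rangle=0$.
\end{proof}

We call $y$ the \emph{type} of $J$. As the proof shows, $e_y$ is regular modulo $J$. By Proposition \ref{pexist}, $P(y,w)$ has type $y$.

\begin{proposition}
\label{punique}
Let $\mathcal X_w$ be the set of graded prime ideals of $R^+$ that contain $Q(w)^+$ and do not contain $e_w$. If $J\in\mathcal X_w$ has type $y$, then $y\leq w$ and $J=P(y,w)$.
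\end{proposition}

\begin{proof}
Since $e_y\notin Q(w)^+$, we have $v_{y\rho}\in V_w^+(\rho)$. So $y\leq w$ by Lemma \ref{lbruhat}. As $P(y,w)\in\mathcal X_w$, it suffices to prove that an ideal in $\mathcal X_w$ is determined by its type. We induct on $\ell(y)$.

Let $y=1$. Apply \eqref{commute} to a nonzero $a\in R(\rho,\rho-\al_i)$ and a homogeneous $b\in J$. Only $\ga=\al_i$ contributes to the sum, so for some $n$
\[
ab-q^nba\in\KK^*(\del_i^+b)\,e_1 .
\]
Since $e_1$ is regular modulo $J$, we get $\del_i^+b\in J$. This holds for all $i$, so $J\circ\UU_+\subseteq J$. The element $e_w$ is also regular modulo $J$, so no $e_w^\la$ lies in $J$. As $J$ is graded, $J\cap R(\la)$ vanishes on $v_{w\la}$, and hence on $\UU_+v_{w\la}$. Thus $J=Q(w)^+$.

Now let $s_iy<y$ and $\del=\del_i^+$. The ideal $(J:\del)$ belongs to $\mathcal X_w$, by Lemma \ref{lcore} and because $Q(w)^+$ is $\del$-stable. Let $y'$ be its type. By (S), some $\del^ne_{s_iy}$ lies in $\KK^*e_y$, so $e_{s_iy}\notin(J:\del)$. Also $\del^me_{y'}\notin J$ for some $m$. These two facts give
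\[
s_iy\rho\leq y'\rho\leq y\rho+m\al_i .
\]
The outer terms differ by a multiple of $\al_i$, so $y'\rho\in s_iy\rho+\Nset\al_i$. By (S), $y'=s_iy$.

Let $J'\in\mathcal X_w$ also have type $y$. By induction, $(J:\del)=(J':\del)$. Take a homogeneous $a\in J$ and apply Lemma \ref{lslice} with $u=y$. Both $J$ and $J'$ contain $R(\rho,y\rho+\al_i)$, so $\hat a\equiv e_y^ka$ modulo $J\cap J'$. Hence
\[
\hat a\in J\cap\Ker\del\subseteq(J:\del)\subseteq J' .
\]
Thus $e_y^ka\in J'$, and so $a\in J'$. This proves $J\subseteq J'$, and $J=J'$ by symmetry.
\end{proof}

\subsection{}
\label{3.4}
\emph{Proof of Theorem \ref{tspect}.}
(a) By \S\ref{2.4} we may ignore the twist. For a graded ideal $I$ of $\UU^w_-$, let $\widetilde I$ be the span of the homogeneous $a\in R^+$ with $\phi(a)\in I$. On homogeneous elements $\phi$ is surjective and, by \eqref{phi2}, reverses products up to nonzero scalars. So $\widetilde I$ is a graded ideal containing $Q(w)^+$, we have $\phi(\widetilde I)=I$, and $I$ is prime or completely prime exactly when $\widetilde I$ is. If $I$ is proper, then $e_w\notin\widetilde I$. By \eqref{phi1}, $\widetilde{I_w(y)}=P(y,w)$.

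Propositions \ref{pexist} and \ref{punique} now show that the graded primes of $\Uwp$ are exactly the ideals $I_w(y)$ with $y\leq w$. They also show that these ideals are completely prime and that $a^\rho_{y,w}\notin I_w(y)$.

Let $y,y'\leq w$ and apply Lemma \ref{lbruhat}. If $y'\leq y$, then $Q(y')^-\subseteq Q(y)^-$, so $I_w(y')\subseteq I_w(y)$. If $y'\not\leq y$, then $e_y\in Q(y')^-$, so $a^\rho_{y,w}\in I_w(y')\setminus I_w(y)$. This proves (a).

(b) Every element of $A_{y,w}$ divides a power of $a^\rho_{y,w}$. Hence $A_{y,w}\cap I_w(y)=\emptyset$, and by \eqref{normal} the localization $R_{y,w}$ exists and is a domain. Together with the previous paragraph, this gives
\begin{equation}
\label{sep}
I_w(y')\supseteq I_w(y)\ \text{ and }\ I_w(y')\cap A_{y,w}=\emptyset\quad\iff\quad y'=y .
\end{equation}
Let $M$ be a proper graded ideal of $R_{y,w}$. Its preimage in $\Uwp$ lies in an ideal that is maximal among the graded ideals disjoint from $A_{y,w}$. Such an ideal is prime, so it equals $I_w(y)$ by (a) and \eqref{sep}. Hence $M=0$.

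(c) Let $J$ be a prime ideal. By (a), the largest graded ideal inside $J$ is $I_w(y')$ for a unique $y'$. The ideal $I_w(y)$ is graded and the elements of $A_{y,w}$ are homogeneous. So by \eqref{sep}, $J\in\Spec_{I_w(y)}\Uwp$ if and only if $y=y'$.

(d) Lemma \ref{lgraded} applies to $R_{y,w}$ by (b). We claim that the field $L=Z(R_{y,w})_0$ equals $\KK$. All of our constructions commute with extension of the base field. So $R_{y,w}\otimes_\KK L$ is the ring $R_{y,w}$ formed over $L$ with the same $q$ and $\pb$. By (b), applied over $L$, it has no proper nonzero graded ideals. The multiplication map $R_{y,w}\otimes_\KK L\to R_{y,w}$ is a graded ring homomorphism, and is therefore injective. For $z\in L$ it kills $z\otimes1-1\otimes z$. So $z\otimes1=1\otimes z$, which forces $z\in\KK$.

Thus $Z(R_{y,w})$ is a Laurent polynomial ring over $\KK$, and extension is a homeomorphism $\Spec Z(R_{y,w})\to\Spec R_{y,w}$. Since $A_{y,w}$ consists of elements that are normal modulo $I_w(y)$, contraction is a homeomorphism $\Spec R_{y,w}\to\Spec_{I_w(y)}\Uwp$. The composite is $\iota_y$. Finally, $I_w(y)$ is the least element of its stratum. The closure of the stratum therefore consists of all primes containing $I_w(y)$, and \eqref{closure} follows from (a) and the proof of (c).
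\qed

\section{The dimensions of the strata}
\label{dims}

\subsection{}
\label{4.1}
Let $y\leq w$ and let $w=s_{i_1}\cdots s_{i_l}$ be reduced. For $D\subseteq\{1,\ldots,l\}$ put $\sigma_j=s_{i_j}$ if $j\in D$, and $\sigma_j=1$ otherwise. There is a unique $D$ such that $\sigma_1\cdots\sigma_l=y$ and $s_{i_j}\sigma_{j+1}\cdots\sigma_l>\sigma_{j+1}\cdots\sigma_l$ for all $j$. Indeed, the condition for $j=1$ says that $\sigma_2\cdots\sigma_l=\min(y,s_{i_1}y)$, and one continues by induction. As in \cite[\S 4]{Y4}, define
\begin{align*}
\QQ_{y,w}&=\sum_{j\notin D}\Zset\,\sigma_1\cdots\sigma_{j-1}(\al_{i_j}),\\
\LL_{y,w,\pb}&=\{(w-y)\mu\mid\mu\in\PP,\
\rb((w-y)\mu,\ga)=q^{\langle(w+y)\mu,\ga\rangle}\text{ for all }\ga\in\QQ_{y,w}\}.
\end{align*}
Then $\QQ_{1,1}=0$, and for $i=i_1$ we have
\begin{equation}
\label{rec}
\QQ_{y,w}=\QQ_{y,s_iw}+\Zset\al_i\ \text{ if } s_iy>y,\qquad
\QQ_{y,w}=s_i\QQ_{s_iy,s_iw}\ \text{ if } s_iy<y .
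\end{equation}

\begin{theorem}[{\cite[Theorem 4.5]{Y4}}]
\label{tdim}
In the setting of Theorem \ref{tspect}, the dimension of the Laurent polynomial ring $Z(R_{y,w})$ is the rank of $\LL_{y,w,\pb}$.
\end{theorem}

\subsection{}
\label{4.2}
The following lemma replaces the two uses of deleting derivations in \cite[\S 4]{Y4}.

\begin{lemma}
\label{lsupp}
Let $y\leq w$, and let $B=\UU^w_-/I_w(y)$ be the untwisted factor.

(a) The degrees of the nonzero homogeneous elements of $B$ generate $\QQ_{y,w}$.

(b) If $a,b\in B$ are nonzero and homogeneous, and $ab=t\,ba$ with $t\in\KK^*$, then $t\in q^\Zset$.
\end{lemma}

\begin{proof}
First note that
\begin{equation}
\label{Pcore}
\begin{aligned}
(P(y,w):\del_i^+)&=P(s_iy,w)\quad\text{if }s_iy<y,\\
(P(y,w):\del_i^-)&=P(y,s_iw)\quad\text{if }s_iw>w.
\end{aligned}
\end{equation}
The first equality follows from Proposition \ref{punique} and the computation of the type in its proof. In the second, the left side is a graded prime that contains $Q(y)^-+Q(s_iw)^+$. It does not contain $e_y$, nor, by (S), $e_{s_iw}$. So Proposition \ref{punique} applies again.

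For a graded completely prime ideal $J$ of $R^+$, let $\Gamma(J)\subseteq\PP\times\PP$ be the group generated by the degrees occurring in $R^+/J$. Call $J$ \emph{rigid} if $R^+/J$ has the property in (b). The group $\Gamma(P(y,w))$ contains $(\la,w\la)$ for all $\la\in\PP$. So the group generated by the degrees in (a) is $\{\ga\mid(0,\ga)\in\Gamma(P(y,w))\}$. We show by induction on $\ell(w)$ that these groups obey \eqref{rec} and that $P(y,w)$ is rigid. By \eqref{phi2} this proves the lemma. For $w=1$ the ring $R^+/P(1,1)$ is commutative with degrees $(\la,\la)$, so the group is zero and $P(1,1)$ is rigid.

Let $w\neq1$, $i=i_1$, and $y_0=\min(y,s_iy)$. Put $J_0=P(y_0,s_iw)$ and $M=P(y_0,w)$, so that $M=(J_0:\del_i^-)$. Suppose that $ab\equiv t\,ba$ modulo $M$ for homogeneous $a,b\notin M$. Apply \eqref{lead} to both sides, with $J=J_0$, $\del=\del_i^-$, and $x=1$. The $q$-binomial coefficients cancel. Hence $\del^ma$ and $\del^nb$ commute modulo $J_0$ up to a scalar in $q^\Zset t$. Since $J_0$ is rigid, so is $M$.

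\emph{Case 1: $y=y_0$.} Here $P(y,w)=M$. From $M=(J_0:\del_i^-)$ we get
\[
\Gamma(J_0)\subseteq\Gamma(M)\subseteq\Gamma(J_0)+\Zset(0,\al_i).
\]
The group $\Gamma(M)$ contains $(\la,w\la)$ and $(\la,s_iw\la)$ for all $\la\in\PP$. Taking $\la=w^{-1}\omega_i$ shows that it contains $(0,\al_i)$. This gives the first rule in \eqref{rec}.

\emph{Case 2: $y=s_iy_0$.} Put $J_1=P(y,w)$, so that $M=(J_1:\del_i^+)$. Let $(J,\del,e)$ be either $(J_0,\del_i^-,e_{s_iw})$ or $(J_1,\del_i^+,e_y)$. In both cases $e\notin J$ and $\del e=0$, and Lemma \ref{lslice} gives $\hat a\equiv e^ka$ modulo $J$ for every homogeneous $a$. Conversely, if $a\notin M$ and $\del a\in M$, then $a\notin J$. So $\Gamma(J)$ is generated by the degrees occurring in the kernel of $\del$ on $R^+/M$.

For each $\la$, the image of $R(\la)$ in $R^+/M$ is a finite dimensional $\UU_i$-module. Hence the map $(\la,\nu)\mapsto(\la,s_i\nu)$ exchanges the degrees in the kernels of $\del_i^-$ and $\del_i^+$. It therefore takes $\Gamma(J_0)$ onto $\Gamma(J_1)$. This gives the second rule in \eqref{rec}.

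Lastly, let $ab\equiv t\,ba$ modulo $J_1$ for homogeneous $a,b\notin J_1$. Since $e_y$ is $q$-central modulo $J_1$, for some $n$ we have
\[
\hat a\hat b-q^nt\,\hat b\hat a\in J_1\cap\Ker\del_i^+\subseteq M .
\]
As $\hat a,\hat b\notin M$ and $M$ is rigid, $t\in q^\Zset$.
\end{proof}

\subsection{}
\label{4.3}
\emph{Proof of Theorem \ref{tdim}.}
The linear algebra that remains is that of \cite[\S\S 4.3--4.4]{Y4}. By Lemma \ref{lgraded} we must find the rank of $\mathcal Z=\{\ga\mid Z(R_{y,w})_\ga\neq0\}$. Suppose that $\mu=\la_1-\la_2$, with $\la_1,\la_2\in\PP^+$, satisfies the condition defining $\LL_{y,w,\pb}$. Then $a^{\la_1}_{y,w}(a^{\la_2}_{y,w})^{-1}$ is central, by \eqref{normal} and Lemma \ref{lsupp}(a). So $\LL_{y,w,\pb}\subseteq\mathcal Z$.

Conversely, let $z\neq0$ be central of degree $\ga_0$. Choose $\la$ such that $x_0=za^\la_{y,w}$ lies in $\Uwp/I_w(y)$. Let $x\neq0$ be an element of this ring of degree $\ga$. By \eqref{normal}, in the untwisted product we have $x_0x\in q^\Zset\rb(\ga_0,\ga)^{-1}xx_0$. Lemma \ref{lsupp} now shows that $\rb(\ga_0,\cdot)$ maps $\QQ_{y,w}$ into $q^\Zset$. So there is $\eta\in\Qset\otimes\PP$ with $\rb(\ga_0,\ga)=q^{\langle\eta,\ga\rangle}$ for all $\ga\in\QQ_{y,w}$.

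The element $z$ commutes with every $a^\la_{y,w}$, whose degree $(w-y)\la$ lies in $\QQ_{y,w}$. So \eqref{normal} gives
\[
\langle\eta,(w-y)\la\rangle+\langle\ga_0,(w+y)\la\rangle=0\quad\text{for all }\la\in\PP^+ .
\]
That is, $w^{-1}(\eta+\ga_0)=y^{-1}(\eta-\ga_0)$. Call this vector $2\mu$. Then $\ga_0=(w-y)\mu$ and $\eta=(w+y)\mu$. If $N$ is a positive integer with $N\mu\in\PP$, it follows that $N\ga_0\in\LL_{y,w,\pb}$. Hence $\mathcal Z$ and $\LL_{y,w,\pb}$ have the same rank.
\qed

\section{Normal separation and catenarity}
\label{cat}

The passage from Theorem \ref{tspect} to catenarity is the standard one, and we include it for completeness. Catenarity has since been proved for all quantum nilpotent algebras by Goodearl and Launois \cite{GLa}.

\begin{corollary}[{\cite[Theorems 5.2 and 5.5]{Y4}}]
In the setting of Theorem \ref{tspect}, $\Spec\Uwp$ is normally separated. The algebra $\Uwp$ is catenary and satisfies Tauvel's height formula. The ideal $I_w(y)$ has height $\ell(y)$, and $\Uwp/I_w(y)$ has Gelfand--Kirillov dimension $\ell(w)-\ell(y)$.
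\end{corollary}

\begin{proof}
Let $J\subsetneq J'$ be primes, with $J$ in the stratum of $y$. We need an element of $J'\setminus J$ that is normal modulo $J$. If $J'$ meets $A_{y,w}$, any element of the intersection will do. Otherwise $J'$ lies in the same stratum. Choose $z\in\iota_y^{-1}(J')\setminus\iota_y^{-1}(J)$, and $a\in A_{y,w}$ with $za\in\Uwp/I_w(y)$. Any lift of $za$ is as required.

By the Levendorskii--Soibelman relations \cite[Proposition I.6.10]{BG}, $\Uwp$ is a connected graded iterated Ore extension of $\KK$ in $\ell(w)$ variables. So it is an affine noetherian domain of Gelfand--Kirillov dimension $\ell(w)$, and it is Auslander regular and Cohen--Macaulay by \cite{E,LS}. Goodearl and Lenagan \cite{GLen} proved that an algebra with these properties and a normally separated spectrum is catenary and satisfies Tauvel's formula.

A maximal Bruhat chain from $1$ to $w$ through $y$ gives a chain of primes of length $\ell(w)$ through $I_w(y)$. By Tauvel's formula no chain of primes is longer. Hence $I_w(y)$ has height $\ell(y)$, and the same formula gives the last assertion.
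\end{proof}

\end{document}
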